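\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\mdr}{\operatorname{mdr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\sd}{\mathbin{\triangle}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\title[A sharp threshold for Jacobian relations]{A sharp threshold for the dependence on moduli of the minimal degree of Jacobian relations}
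\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}
\begin{abstract}
Dimca conjectured that the minimal degree \(r\) of a Jacobian relation of an arrangement of \(d\) complex lines is determined by the intersection lattice whenever \(r<d/2\). Counterexamples were found recently. We prove that, locally on the realization space, the conjecture fails by only a bounded number of parameters: if \(r<d/2\), then \(r\) stays constant once the lattice and \(C\) regular functions are fixed, where \(C\) is an absolute constant. The same then holds, for every arrangement, for the stability and the generic splitting type of the logarithmic bundle. For \(r\geq d/2\) the number of parameters is \(O(2r-d+1)\), and this order is sharp. Moreover, every affine variety over \(\QQ\) occurs, up to a smooth surjection, as the locus where \(r\) drops, with \(r-d/2\) fixed and \(d\) arbitrarily large.
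\end{abstract}

\maketitle

\section{Introduction}
Put \(S=\CC[x,y,z]\) and let \(\cA:f=0\) be an arrangement of \(d\) lines in \(\PP^2\). We write \(\mdr(\cA)\) for the smallest degree of a non-trivial homogeneous relation \(af_x+bf_y+cf_z=0\). The module \(D(\cA)\) of derivations tangent to all lines of \(\cA\) is the direct sum of \(S\theta_E\), where \(\theta_E\) is the Euler derivation, and of the module \(D_0(f)\) of such relations. Hence
\[
\mdr(\cA)=\min\{q : D(\cA)_q\not\subset S\theta_E\}.
\]
Together with the intersection lattice, this number determines whether the rank two bundle \(E_\cA=\widetilde{D_0(f)}\) is stable or semistable, its generic splitting type, and the freeness defect \(\nu(\cA)\), which vanishes exactly for free arrangements. In particular, \(E_\cA\) fails to be stable precisely when \(\mdr(\cA)<d/2\). We refer to \cite[Section~2]{DP} and \cite[Section~1]{AAS} for these facts.

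Terao's Conjecture predicts that freeness depends only on the lattice. Over \(\CC\) it is known up to twenty lines \cite{AS}, while it fails over \(\mathbb F_{121}\) \cite{Tsujie}. Ziegler \cite{Ziegler} showed that \(\mdr\) is not a lattice invariant, but his example has \(\mdr>d/2\). Dimca proposed the following stronger form of Terao's Conjecture.

\begin{conjecture}[{\cite[Conjecture~3.5]{DimcaOpen}}]\label{conj}
If \(\mdr(\cA)<d/2\), then \(\mdr(\cA)\) depends only on the intersection lattice of \(\cA\).
\end{conjecture}

Dimca and Pokora \cite{DP} refuted this with nine lines, and with it Abe's conjecture \cite{Abe09} that stability is combinatorial. Anghel, Anghel and Stan \cite{AAS} then found one-parameter families with constant lattice in which \(\mdr\) drops below \(d/2\) by an arbitrarily large amount. So semistability and the generic splitting type are not combinatorial either. One is left to ask how much information beyond the lattice is needed, and whether the value \(d/2\) has any significance in this respect. We answer both questions locally on the realization space.

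Let \(R(L)\) be the quasi-projective variety, possibly reducible, of labelled arrangements with intersection lattice \(L\). Each locus \(\{\mdr\leq r\}\) is closed in \(R(L)\). For \(\cA\in R(L)\), let \(\kappa(\cA)\) be the least integer \(c\) for which there are a Zariski neighbourhood \(U\) of \(\cA\) and regular functions \(\varphi_1,\dots,\varphi_c\) on \(U\), vanishing at \(\cA\), such that
\[
\cA'\in U,\quad \varphi_1(\cA')=\dots=\varphi_c(\cA')=0\quad\Longrightarrow\quad \mdr(\cA')=\mdr(\cA).
\]
Thus \(\kappa(\cA)\) counts the parameters which must be fixed, in addition to the lattice, to keep \(\mdr\) constant. Trivially \(\kappa(\cA)\leq 2d\), and Conjecture~\ref{conj} would have given \(\kappa(\cA)=0\) for \(\mdr(\cA)<d/2\). Put
\[
e(\cA)=\max\{0,\;2\mdr(\cA)-d\}.
\]

\begin{theorem}[Main Theorem]\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There is an absolute constant \(C\) such that every line arrangement satisfies
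\[
\kappa(\cA)\leq C\,(1+e(\cA)).
\]
In particular, \(\kappa(\cA)\leq C\) whenever \(\mdr(\cA)<d/2\).
\item For every integer \(e\geq0\) there are arrangements with arbitrarily many lines such that \(2\mdr(\cA)-d=e\) and \(\kappa(\cA)\geq e+1\).
\item Let \(Z\subset\CC^n\) be a closed algebraic subset defined over \(\QQ\). There is an integer \(e\) such that, for infinitely many \(d\), there are a lattice \(L\) of \(d\) lines with \(R(L)\) smooth and a smooth surjective morphism \(\pi:R(L)\to\CC^n\) satisfying
\[
\mdr(\cA)=\begin{cases}(d+e)/2&\text{if }\pi(\cA)\in Z,\\ (d+e)/2+1&\text{if }\pi(\cA)\notin Z.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let \(L\) be the lattice of an arbitrary arrangement of \(d\) lines.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Near each point of \(R(L)\), one can keep the stability, the semistability, the generic splitting type and the freeness defect constant by fixing the values of at most \(C\) regular functions.
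\item Let \(V\) be an irreducible component of \(R(L)\) and let \(r<d/2\). Every irreducible component of \(V\cap\{\mdr\leq r\}\) has codimension at most \(C\) in \(V\). This applies to the non-stable and to the non-semistable locus.
\end{enumerate}
\end{corollary}

\begin{proof}
At a point with \(\mdr<d/2\), part (a) follows from Theorem~\ref{thm:main}(1). On the open set \(\{\mdr\geq d/2\}\) the bundle is stable and all four invariants are constant. For (b), choose a point of the given component which lies on no other component, and apply Theorem~\ref{thm:main}(1) and Krull's height theorem.
\end{proof}

A few remarks are in order. Part (3) says that the jump loci of \(\mdr\) obey Murphy's law, in the spirit of Mn\"ev \cite{Mnev} and Vakil \cite{Vakil}, in each range \(\mdr<(\frac12+\varepsilon)d\). By Corollary~\ref{cor:main}(b), the same statement is false in the range \(\mdr<d/2\). In this sense the threshold in Conjecture~\ref{conj} is exactly the right one. The theorem does not decide Terao's Conjecture. Our constant \(C\) is effective but large.

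The closest earlier result known to us is the rigidity theorem of Dvir, Garg, Oliveira and Solymosi \cite{DGOS}. It bounds the number of degrees of freedom of a configuration in which every point lies in many well-spread collinear triples. Lemma~\ref{lem:rigid} is a variant of it, proved by the scaling method of Barthe \cite{Barthe} and Dvir--Hu \cite{DH}. This is not enough for part (1): when two points carry almost all the lines, the number of moduli is unbounded even after the lines with too many intersection points have been deleted. In that case we analyse almost invariant subsets of the affine group of \(\CC\), and we carry a Jacobian relation explicitly along all but boundedly many of the moduli.

Section~\ref{sec:proof} contains the proof, which uses no computer calculation. Section~\ref{sec:why} explains the role of the value \(d/2\).

\section{Proof of the Main Theorem}\label{sec:proof}

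\subsection{Jacobian syzygies and pencils}
Let \(m_p\) be the multiplicity of an intersection point \(p\), and let \(n_H\) be the number of intersection points on \(H\in\cA\). Then
\begin{equation}\label{eq:basic}
\mdr(\cA)\leq d-m_p,\qquad \mdr(\cA)\leq\mdr(\cA\setminus\{H\})+1.
\end{equation}
For the first inequality, multiply the constant derivation in the direction of \(p\) by the equations of the lines missing \(p\). For the second one, multiply by the equation of \(H\). The next lemma is standard, compare \cite{ADS}.

\begin{lemma}\label{lem:delete}
If \(n_H>\mdr(\cA)+1\), then \(\mdr(\cA\setminus\{H\})=\mdr(\cA)-1\).
\end{lemma}

\begin{proof}
Let \(H\) be \(z=0\), and let \(\theta=a\partial_x+b\partial_y+c\partial_z\in D(\cA)\setminus S\theta_E\) have degree \(r=\mdr(\cA)\). The restriction of \(ya-xb\) to \(H\) has degree \(r+1\) and vanishes at every intersection point, so it is zero. Hence \(\theta=g\theta_E+z\theta'\), and \(\theta'\) lies in \(D(\cA\setminus\{H\})_{r-1}\setminus S\theta_E\). Now use \eqref{eq:basic}.
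\end{proof}

The following lemma is an explicit form of the exact sequence which Faenzi and Vall\`es \cite{FV} attach to a multiple point, see also \cite[Lemma~2.3]{AAS}.

\begin{lemma}\label{lem:pencil}
Let \(P\) be an intersection point of multiplicity \(m\), and let \(W\) be the set of intersection points lying on no line of \(\cA\) through \(P\). Let \(r<d-m\). Then \(\mdr(\cA)\leq r\) if and only if there is a non-zero form \(F\) of degree \(r+1-m\) such that
\begin{equation}\label{eq:F}
\text{for each \(p\in W\), the restriction of \(F\) to the line \(Pp\) has order \(\geq m_p-1\) at \(p\).}
\end{equation}
\end{lemma}

\begin{proof}
Take \(P=(0:1:0)\). Write the product of the lines through \(P\) as \(u=za_0-xc_0\) with forms \(a_0,c_0\in\CC[x,z]\), and put \(\theta_0=a_0\partial_x+c_0\partial_z\). Let \(y=\ell_i(x,z)\) be the other \(d-m\) lines. A derivation \(\theta\) of degree \(r\) is tangent to the lines through \(P\) if and only if \(z\theta(x)-x\theta(z)=uF\) for some \(F\), that is, \(\theta\equiv F\theta_0+b\partial_y\) modulo \(S\theta_E\). It is tangent to the other lines if and only if
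\begin{equation}\label{eq:interp}
b(x,\ell_i,z)=F(x,\ell_i,z)\,\theta_0(\ell_i)\quad\text{for all }i.
\end{equation}
If \(F=0\), this forces \(b=0\), as \(r<d-m\). So it suffices to show that \eqref{eq:interp} has a solution \(b\) exactly when \eqref{eq:F} holds.

A solution exists if and only if the Lagrange interpolation polynomial in \(\CC(x,z)[y]\) has polynomial coefficients. These coefficients are homogeneous, and their denominators are products of linear forms. So we may test one linear form at a time, and we may assume that it is \(x\). Set \(z=1\) and work over \(\CC[x]_{(x)}\). By the Chinese remainder theorem, the problem splits according to the points \(p\) at which the lines \(y=\ell_i\) meet \(x=0\).

Translate \(y\) so that the lines \(y=\ell_i\) through \(p\) become \(y=s_ix\), \(1\leq i\leq\mu\). The prescribed values are then \(a_0s_iF(x,s_ix,1)\). If the line \(x=0\) belongs to \(\cA\), then \(x\) divides \(a_0\), and \(yFa_0/x\) is a local solution. Otherwise \(a_0\) is a unit and can be dropped. A tuple has the form \((b(x,s_ix))_i\) if and only if, for each \(j\leq\mu-2\), its coefficient of \(x^j\) is a polynomial of degree at most \(j\) in \(s_i\). For the tuple \((s_iF(x,s_ix,1))_i\), this says that the coefficient of \(y^j\) in \(F(0,y,1)\) vanishes for \(j\leq\mu-2\). This is \eqref{eq:F}.
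\end{proof}

\subsection{Lines with many multiple points}
We begin with the scaling statement, of which variants can be found in \cite{Barthe,DH}.

\begin{lemma}\label{lem:scale}
Let \(V_1,\dots,V_d\) be subspaces of a finite-dimensional complex vector space \(E\), and assume that \(\sum_i\dim(V_i\cap U)\leq N\dim U\) for all subspaces \(U\). For each \(N'>N\) there is a Hermitian product on \(E\) for which the orthogonal projections \(\pi_i\) onto \(V_i\) satisfy \(\sum_i\pi_i\leq N'\cdot\mathrm{Id}\).
\end{lemma}

\begin{proof}
Fix a reference product, and for a positive definite Hermitian form \(h\) put
\[
\Phi(h)=\sum_i\log\det(h|_{V_i})-N'\log\det h+\tr h.
\]
Let \(M\neq0\) be Hermitian with eigenvalues \(\mu_1\leq\dots\leq\mu_q\), and let \(U_j\) be the span of the first \(j\) vectors of an orthonormal eigenbasis. By the Cauchy--Binet formula, \(\det(e^{sM}|_{V_i})=\sum_I|p_I|^2\exp(s\sum_{j\in I}\mu_j)\), where the \(p_I\) are Pl\"ucker coordinates of \(V_i\). Hence \(\Phi(e^{sM})\) is convex in \(s\).

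We claim that it tends to \(+\infty\) as \(s\to+\infty\). If \(\mu_q>0\), the trace term dominates. Otherwise put \(\mu_{q+1}=0\). We have \(p_I\neq0\) for the set \(I\) of indices \(j\) at which \(\dim(V_i\cap U_j)\) jumps. Summation by parts therefore gives
\[
\Phi(e^{sM})\geq s\sum_{j=1}^q(\mu_{j+1}-\mu_j)\Bigl(N'j-\sum_i\dim(V_i\cap U_j)\Bigr)-O(1),
\]
and the coefficient of \(s\) is positive. This proves the claim.

By convexity and compactness of the set of directions \(M\), the function \(\Phi\) attains a minimum at some \(h\). Let \(v\) be a unit vector for \(h\). Differentiating along \(h+s\,h(\cdot,v)h(v,\cdot)\) at \(s=0\) gives \(\sum_i\|\pi_iv\|_h^2-N'+t=0\), where \(t>0\) comes from the trace term.
\end{proof}

By the transcendence degree of a set of lines we mean that of the field generated over \(\QQ\) by the ratios of the coefficients of each line.

\begin{lemma}\label{lem:rigid}
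Let \(\cA\) have \(d\) lines, let \(\cG\subset\cA\), and let \(0<\delta<1\). Assume that for each \(H\in\cG\) and each \(p\in H\), at least \(\delta d\) lines of \(\cG\setminus\{H\}\) meet \(H\) in points other than \(p\) of multiplicity at least three in \(\cA\). Then \(\cG\) has transcendence degree at most \(100/\delta^2\).
\end{lemma}

\begin{proof}
Let \(\Omega\) be the complex vector space of K\"ahler differentials of \(\CC\) over \(\QQ\). For \(H\in\cA\) choose an equation \(\ell_H=ax+by+cz\) with one coefficient equal to \(1\), and define a linear map
\[
\phi_H:\ker\ell_H\longrightarrow\Omega,\qquad \phi_H(p)=p_1\,\mathrm da+p_2\,\mathrm db+p_3\,\mathrm dc.
\]
Its image \(V_H\) is the span of \(\mathrm da,\mathrm db,\mathrm dc\). So the transcendence degree of \(\cG\) equals \(\dim\sum_{H\in\cG}V_H\). Differentiating \(\ell_H(p)=0\) gives \(\phi_H(p)=-\ell_H(\mathrm dp)\). Thus, for any three lines through \(p\), the three vectors \(\phi_H(p)\) satisfy a linear relation with all coefficients non-zero.

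Put \(N=\delta^2d/50\), and choose \(U\subset\sum_{K\in\cA}V_K\) maximizing \(\sum_K\dim(V_K\cap U)-N\dim U\). Comparison with \(U=0\) gives \(\dim U\leq2d/N=100/\delta^2\). Denote reduction modulo \(U\) by a bar. By maximality,
\begin{equation}\label{eq:sparse}
\sum_{K\in\cA}\dim(\bar V_K\cap U')\leq N\dim U'
\end{equation}
for every subspace \(U'\) of the quotient. It remains to show that \(\cG^*=\{H\in\cG:\bar V_H\neq0\}\) is empty.

Suppose that \(H\in\cG^*\). Call \(K\in\cG\setminus\{H\}\) a partner of \(H\) if \(p=H\cap K\) has multiplicity at least three and \(\bar\phi_H(p)\neq0\). As \(\bar\phi_H\) vanishes at no more than one point of \(H\), there are at least \(\delta d\) partners. If a partner \(K\) is not in \(\cG^*\), then for every third line \(K'\) through \(p\) the vector \(\bar\phi_{K'}(p)\) is a non-zero multiple of \(\bar\phi_H(p)\). So \(K\) is the only such partner through \(p\), and \(\bar V_{K'}\cap\bar V_H\neq0\). By \eqref{eq:sparse} with \(U'=\bar V_H\), there are at most \(2N\leq\delta d/2\) such partners. Hence \(|\cG^*|\geq\delta d/2\).

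Call \(p\) active if \(m_p\geq3\) and some \(\bar\phi_K(p)\) is non-zero. We have just shown that at least \(\delta^2d^2/2\) ordered pairs of lines meet at active points. Apply Lemma~\ref{lem:scale} to the spaces \(\bar V_K\) with \(N'=\delta^2d/49\). At an active point at most one vector \(\bar\phi_K(p)\) vanishes. Any three lines through it therefore give two or three non-zero vectors with sum zero. The longest of them makes an angle with \(|\cos|\geq1/2\) with one of the others, so \(\tr(\pi_K\pi_{K'})\geq1/4\) for two of the three lines. Averaging over triples, this inequality holds for at least one third of the pairs through the point. Since \(\tr(\pi_K\pi_{K'})\geq0\) for all pairs, we get
\[
\frac{\delta^2d^2}{24}\leq\tr\Bigl(\Bigl(\sum_K\pi_K\Bigr)^2\Bigr)\leq N'\sum_K\dim\bar V_K\leq\frac{2\delta^2d^2}{49},
\]
a contradiction.
\end{proof}

\subsection{Almost invariant sets}
Let \(\Aff\) be the group of maps \(x\mapsto ax+b\) of \(\CC\) with \(a\neq0\). A finite subgroup of \(\Aff\) consists of rotations about a common point. The first lemma uses the averaging argument of Coulhon and Saloff-Coste \cite{CSC}.

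\begin{lemma}\label{lem:almost}
Let \(\Sigma\) and \(X\) be finite subsets of a group, with \(1\in\Sigma=\Sigma^{-1}\). Assume that \(|\sigma X\sd X|\leq s\leq|\Sigma|/12\) for all \(\sigma\in\Sigma\). Then there is a finite set \(X^*\), invariant under left multiplication by \(G'=\langle\Sigma\rangle\), with \(|X\sd X^*|\leq2s\).
\end{lemma}

\begin{proof}
Let \(X^*\) be the union of the cosets \(G'x\) more than half of whose elements lie in \(X\). Put \(U=X\sd X^*\) and \(N=|U|\), and assume \(N>0\). Let \(j=\lceil6N/|\Sigma|\rceil\) and \(B=\Sigma^j\). If \(B\neq G'\), the Cayley graph has a geodesic of length \(j\) starting at \(1\). The unit balls around its vertices at distance \(0,3,6,\dots\) from \(1\) are disjoint, which gives \(|B|\geq j|\Sigma|/3\geq2N\).

Now \(\sum_{g\in B}|gU\cap U|\leq\sum_{G'x}|U\cap G'x|^2\), and this is at most \(N^2\) and at most \(N|G'|/2\). Whether or not \(B=G'\), some \(g\in B\) therefore has \(|gU\cap U|\leq N/2\). Then
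\[
N\leq|gU\sd U|=|gX\sd X|\leq js\leq N/2+s.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:structure}
Let \(\Lambda\subset\Aff\) have \(k\) elements, with \(1\in\Lambda\), and let \(X,Y\) be finite subsets of \(G=\langle\Lambda\rangle\). Put \(c(\lambda)=|\lambda X\sd Y|\) and \(b=\sum_{\lambda\in\Lambda}c(\lambda)\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item If \(b<k/100\), then \(b=0\).
\item Assume that \(k\geq100\), \(b\leq k^2/2000\), and \(c(\lambda)\leq1.1k\) for all \(\lambda\in\Lambda\). Then either \(|X|,|Y|\leq k/40\), or \(G\) is finite and \(|G\setminus X|,|G\setminus Y|\leq k/40\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have \(c(\lambda)=0\) for more than \(0.99k\) elements \(\lambda\). Fix one of them, \(\lambda_0\), so that \(Y=\lambda_0X\). We may assume \(X\neq\emptyset\). The stabilizer \(G'\) of \(X\) is then finite, of order greater than \(0.99k\). Given \(\lambda\in\Lambda\), put \(g=\lambda_0^{-1}\lambda\) and apply Lemma~\ref{lem:almost} with \(\Sigma=G'\cup\{g,g^{-1}\}\) and \(s=b\). The set \(X\sd X^*\) is \(G'\)-invariant and has fewer than \(|G'|\) elements, so it is empty. Hence \(gX=X\) and \(c(\lambda)=0\).

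(ii) The set \(\Lambda'=\{\lambda\in\Lambda:c(\lambda)\leq k/200\}\) has at least \(0.9k\) elements. Fix \(\lambda_0\in\Lambda'\). Lemma~\ref{lem:almost}, with \(\Sigma=\Lambda'^{-1}\Lambda'\) and \(s=k/100\), gives a finite set \(X^*\) invariant under \(G'=\langle\Sigma\rangle\) such that
\[
|X\sd X^*|\leq k/50,\qquad |Y\sd\lambda_0X^*|\leq k/40.
\]
If \(X^*=\emptyset\), we are done. Otherwise \(G'\) is a finite group of at least \(0.9k\) rotations about a point \(o\). The elements \(g=\lambda_0^{-1}\lambda\), \(\lambda\in\Lambda\), generate \(G\) and satisfy \(|gX^*\sd X^*|\leq1.2k\). It suffices to show that each of them preserves \(X^*\), for then \(X^*=G\).

If \(g\) fixes \(o\), it commutes with \(G'\). Then \(gX^*\setminus X^*\) is \(G'\)-invariant and has at most \(0.6k\) elements, so it is empty.

Suppose that \(g\) moves \(o\). Then \(G'\cap gG'g^{-1}=\{1\}\), so \(B=G'gG'\) has \(|G'|^2\geq0.81k^2\) elements. Each \(\beta\in B\) satisfies \(|\beta X^*\sd X^*|\leq1.2k\). The group \(\langle B\rangle\) is not abelian, hence infinite, so it leaves no non-empty finite subset of \(G\) invariant. Lemma~\ref{lem:almost} for \(B\cup B^{-1}\cup\{1\}\) thus gives \(|X^*|\leq2.4k\). Since \(|X^*|\geq0.9k\), we obtain
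\[
0.81k^2\cdot0.3k\leq\sum_{\beta\in B}|\beta X^*\cap X^*|\leq|X^*|^2\leq5.76k^2,
\]
which contradicts \(k\geq100\).
\end{proof}

The next proof uses the complex Szemer\'edi--Trotter theorem \cite{Toth,Zahl}: \(N\) points and \(M\) lines in \(\CC^2\) have \(O(N^{2/3}M^{2/3}+N+M)\) incidences. Its application to affine maps goes back to Elekes \cite{Elekes}.

\begin{lemma}\label{lem:extra}
There is an absolute constant \(C_1\) with the following property. Let \(\Lambda\subset\Aff\) have \(k\geq2\) elements, with \(1\in\Lambda\). Let \(X\subset\CC\) be finite, with \(|X|\geq10k\) and \(|\lambda X\sd X|\leq2.5k\) for all \(\lambda\in\Lambda\). Then the graphs of the maps in \(\Lambda\) have transcendence degree at most \(C_1\).
\end{lemma}

\begin{proof}
The transcendence degree is at most \(2k\), so we may assume that \(|X|\) is large. It is at most \(1\) if \(\langle\Lambda\rangle\) is finite, so we assume that this group is infinite.

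Put \(\Sigma=\Lambda\cup\Lambda^{-1}\) and \(j=\lfloor|X|/(2.5k)\rfloor\geq4\). Each \(g\in\Sigma^j\) satisfies \(|gX\sd X|\leq|X|\), so its graph contains at least \(|X|/2\) points of \(X\times X\). The Szemer\'edi--Trotter theorem gives \(|\Sigma^j|\leq c|X|\) with an absolute constant \(c\). Along a geodesic in the Cayley graph we can place at least \((j-1)/5\geq|X|/(25k)\) disjoint balls of radius two inside \(\Sigma^j\). Hence \(|\Sigma^2|\leq25ck\).

Choose a general \(x_0\in\CC\). Let \(\cG\) consist of the \(k\) graphs and the \(k\) vertical lines \(x=\mu(x_0)\), \(\mu\in\Lambda\). Add the horizontal lines \(y=\lambda\mu(x_0)\), \(\lambda,\mu\in\Lambda\). The resulting arrangement has at most \((25c+2)k\) lines, and the graphs meet the vertical lines in \(k^2\) distinct triple points. Lemma~\ref{lem:rigid} applies with \(\delta=1/(50c+4)\).
\end{proof}

\subsection{The upper bound}
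We say that a condition on \(\cA'\in R(L)\) \emph{costs} \(c\) if, near \(\cA\), it follows from the vanishing of \(c\) regular functions which vanish at \(\cA\). Fixing one line or one intersection point costs \(2\). Suppose that a set of lines has transcendence degree at most \(c\) in every realization of \(L\). The projection of \(R(L)\) to these lines is defined over \(\QQ\), so the closure of its image has dimension at most \(c\). Taking a system of parameters at the image of \(\cA\), we see that fixing these lines costs \(c\).

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Put \(r=\mdr(\cA)\) and \(e=e(\cA)\). Since \(\mdr\geq r\) near \(\cA\), we must show that the condition \(\mdr(\cA')\leq r\) costs \(O(1+e)\).

\smallskip\noindent\emph{Step 1: reductions.}
If \(n_H>r+1\) for some \(H\), then Lemma~\ref{lem:delete} and \eqref{eq:basic} give \(\kappa(\cA)\leq\kappa(\cA\setminus\{H\})\) and \(e(\cA\setminus\{H\})\leq e\). So we may assume that
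\begin{equation}\label{eq:core}
n_H\leq r+1\quad\text{for all }H\in\cA.
\end{equation}
As \(\kappa(\cA)\leq2d\), we may also assume that \(d\geq200\) and \(e<d/100\). If \(r=d-m_p\) for some \(p\), then \(\kappa(\cA)=0\) by \eqref{eq:basic}. So we assume that \(r<d-m_p\) for all \(p\).

Let \(P\neq Q\) be intersection points with \(m_P\geq m_Q\geq m_p\) for all other \(p\), and let \(\cG\) be the set of lines missing \(P\). Let \(W\) be as in Lemma~\ref{lem:pencil}, and put \(\alpha=r+1-m_P\). A line of \(\cG\) meets the lines through \(P\) in \(m_P\) distinct points, so \eqref{eq:core} gives
\begin{equation}\label{eq:alpha}
|H\cap W|\leq\alpha\quad\text{for all }H\in\cG.
\end{equation}
A line of \(\cA\) through \(P\) has at most \(r<|\cG|\) intersection points other than \(P\). It therefore contains a common point of two lines of \(\cG\).

\smallskip\noindent\emph{Step 2: at most one large pencil.}
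Let \(H\in\cG\). By \eqref{eq:alpha}, at least \(|\cG|-1-\alpha=d-r-2\) lines of \(\cG\) meet \(H\) in points of multiplicity at least three. At most \(m_Q-1\) of them pass through a given point of \(H\). Suppose that \(d-r-1-m_Q\geq d/100\). Then Lemma~\ref{lem:rigid} applies to every realization of \(L\) with \(\delta=1/100\), so fixing \(\cG\) and \(P\) costs \(10^6+2\). This fixes all lines, by the end of Step 1.

\smallskip\noindent\emph{Step 3: two large pencils.}
From now on \(m_Q>d-r-1-d/100\), whence \(m_Q>0.48d\). Take \(PQ\) as the line at infinity; it may or may not belong to \(\cA\). The other lines through \(P\) are vertical, with set of abscissas \(X\). The other lines through \(Q\) are horizontal, with set of ordinates \(Y\), and \(|X|\geq|Y|\). The remaining lines, which we call oblique, are the graphs \(y=\lambda(x)\) of a set \(\Lambda\subset\Aff\) of \(k\) maps.

By the end of Step 1 we have \(k\geq1\), and we choose the coordinate \(y\) so that \(1\in\Lambda\). Put \(G=\langle\Lambda\rangle\). Since \(k<0.04d+1\) and \(|X|>0.48d-1\), we have \(|X|\geq10k\). Each element of \(Y\setminus\lambda X\) gives a point of \(W\) on the graph of \(\lambda\). So \eqref{eq:alpha} and \(2r\leq d+e\) yield
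\begin{equation}\label{eq:key}
|\lambda X\sd Y|\leq2\alpha+|X|-|Y|\leq k+e+2\quad\text{for all }\lambda\in\Lambda.
\end{equation}
These inequalities hold in every realization of \(L\).

Form the bipartite graph on \(X\sqcup Y\) with an edge labelled \(\lambda\) from \(x\) to \(y\) whenever \(y=\lambda(x)\). Let \(X_j\sqcup Y_j\) be its connected components, and put \(b_j=\sum_\lambda|\lambda X_j\sd Y_j|\). The set \(\lambda X\sd Y\) is the disjoint union of the sets \(\lambda X_j\sd Y_j\), so
\begin{equation}\label{eq:total}
\sum_jb_j\leq k(k+e+2).
\end{equation}

Consider the realizations \(\cA'\) with the same \(P\), \(Q\) and oblique lines as \(\cA\). In them, each component is determined by any one of its lines, so fixing a component costs \(1\). Call a component \emph{rigid} if one of its lines passes through a common point of two oblique lines, or if the maps \(\lambda^{\pm1}\) along some closed walk in it compose to a map other than the identity. Such a map has at most one fixed point, so rigid components do not move at all.

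In a non-rigid component, choose a base vertex with value \(v_j\in\CC\). Composing maps along paths gives each vertex a well-defined label \(g\in G\). The value of this vertex is \(g(v_j)\) in \(\cA\), and it is \(g(v_j')\) in \(\cA'\), where \(v_j'\) is the value of the base vertex in \(\cA'\). The labels identify \(X_j\) and \(Y_j\) with subsets \(\tilde X_j,\tilde Y_j\) of \(G\), and \(|\lambda\tilde X_j\sd\tilde Y_j|=|\lambda X_j\sd Y_j|\) for all \(\lambda\in\Lambda\).

\smallskip\noindent\emph{Step 4: the case \(k<50(e+2)\).}
By Lemma~\ref{lem:structure}(i) and \eqref{eq:total}, at most \(100(k+e+2)\) non-rigid components have \(b_j>0\). Fix them, together with \(P\), \(Q\) and the oblique lines. This costs \(4+2k+100(k+e+2)=O(1+e)\). A horizontal line in a component with \(b_j=0\) contains no affine point of \(W\). So the points of \(W\) do not move, and Lemma~\ref{lem:pencil} gives \(\mdr(\cA')\leq r\).

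\smallskip\noindent\emph{Step 5: the case \(k\geq50(e+2)\).}
Now \(k\geq100\), and \eqref{eq:key} gives \(|\lambda X\sd Y|\leq1.1k\) and \(\alpha\leq0.55k\). In particular \(|\lambda X\sd X|\leq2.2k\). Lemma~\ref{lem:extra} applies to every realization of \(L\) after a projective transformation, so fixing the oblique lines costs \(C_1+8\). We fix them, the points \(P\) and \(Q\), and the components with \(b_j>k^2/2000\). By \eqref{eq:total} there are at most \(2200\) such components, so the total cost is bounded. It remains to prove that \(\mdr(\cA')\leq r\).

Let \(J\) index the non-rigid components with \(b_j\leq k^2/2000\) and \(Y_j\neq\emptyset\). They contain all horizontal lines which can still move. If \(J=\emptyset\), we conclude as in Step 4. Let \(j\in J\). A horizontal line of this component meets the oblique lines in \(k\) distinct points, and at most \(|X_j|\) of these lie outside \(W\). Hence \(|X_j|\geq k-\alpha>k/40\) by \eqref{eq:alpha}. By Lemma~\ref{lem:structure}(ii), the group \(G\) is finite and
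\[
|G\setminus\tilde X_j|\leq k/40,\qquad|G\setminus\tilde Y_j|\leq k/40.
\]
So \(G\) consists of rotations about a point \(o\), the oblique lines meet only at \((o,o)\), and \(G\) acts freely on the orbit \(Gv_j\). A vertex with value in \(Gv_j\) has \(k\) possible neighbours in this orbit, and at most \(k/40\) of them are missing from the component. Thus every vertex with value in \(Gv_j\) belongs to the component \(j\). In particular, the orbits \(Gv_j\), \(j\in J\), are disjoint.

For \(j\in J\) and \(g\in G\setminus\tilde X_j\), let \(N_{j,g}\) be the vertical line \(x=g(v_j)\). These lines are distinct and do not belong to \(\cA\). The points of \(W\) on \(N_{j,g}\) are exactly the double points
\begin{equation}\label{eq:holes}
\bigl(g(v_j),\,\lambda g(v_j)\bigr),\qquad\lambda\in\Lambda,\quad\lambda g\in\tilde Y_j,
\end{equation}
and there are at least \(k-k/40>\alpha\) of them. Conversely, every affine point of \(W\) on a horizontal line of a component in \(J\) has the form \eqref{eq:holes}.

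Let \(F\) be the form of degree \(\alpha\) given by Lemma~\ref{lem:pencil} for \(\cA\). By B\'ezout's theorem,
\[
F=F_0\prod_{j\in J}\ \prod_{g\in G\setminus\tilde X_j}\bigl(x-g(v_j)z\bigr).
\]
The factor \(F_0\) satisfies \eqref{eq:F} at all points of \(W\) other than \eqref{eq:holes}, since these points lie on no \(N_{j,g}\). In \(\cA'\) these points stay where they are, while the points \eqref{eq:holes} move to \((g(v_j'),\lambda g(v_j'))\). Hence \(F_0\prod_{j,g}(x-g(v_j')z)\) satisfies \eqref{eq:F} for \(\cA'\), and Lemma~\ref{lem:pencil} gives \(\mdr(\cA')\leq r\).
\end{proof}

\subsection{Sharpness}
Let \(k\geq3\) and \(s\geq0\), and let \(\zeta\) be a primitive \(k\)-th root of unity. Choose non-zero numbers \(x_1,\dots,x_k,c_1,\dots,c_s\) with pairwise distinct \(k\)-th powers. Let \(\cC\) be the arrangement of \(3k+2sk+3\) lines
\begin{equation}\label{eq:C}
xyz\,(y^k-x^k)\prod_{j=1}^k(x-x_jz)(y-\zeta^jx_jz)\prod_{i=1}^s(x^k-c_i^kz^k)(y^k-c_i^kz^k)=0.
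\end{equation}
Its lattice does not depend on the \(x_j\) and the \(c_i\). Put \(p_j=(x_j:\zeta^jx_j:1)\).

\begin{proposition}\label{prop:C}
We have \(\mdr(\cC)=2k+sk\) if \(p_1,\dots,p_k\) are collinear, and \(\mdr(\cC)=2k+sk+1\) otherwise.
\end{proposition}

\begin{proof}
The point \(P=(0:1:0)\) has multiplicity \(k+sk+2\), so \(\mdr(\cC)\leq2k+sk+1\). The curves \(y^k=x^k\) and \(\prod_j(y-\zeta^jx_jz)=0\) meet in \(k^2\) distinct points. The set \(W\) of Lemma~\ref{lem:pencil} is obtained from them by removing \(p_1,\dots,p_k\), and it consists of double points. A non-zero form of degree \(k-2\) cannot vanish on \(W\), for it would vanish on \(k\) horizontal lines. Thus \(\mdr(\cC)\geq2k+sk\), with equality if and only if \(W\) lies on a curve of degree \(k-1\).

By the Cayley--Bacharach theorem \cite[Theorem~CB5]{EGH}, such a curve exists if and only if the residual points \(p_1,\dots,p_k\) impose dependent conditions on forms of degree \((2k-3)-(k-1)=k-2\). For \(k\) distinct points this happens exactly when they are collinear \cite[Proposition~1]{EGH}.
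\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take \(k=e+3\), any \(s\), and \(x_j=1/(w-\zeta^j)\) with \(w\) general. The points \(p_j\) lie on the line \(wx-y=z\), so \(2\mdr(\cC)-|\cC|=k-3=e\). Varying the \(x_j\) gives a \(k\)-dimensional family with constant lattice, in which the \(p_j\) are collinear only on a subset of dimension two. Hence \(\kappa(\cC)\geq k-2=e+1\).
\end{proof}

\subsection{Universality, and the end of the proof}
We attach to \(\cC\) a von Staudt construction which computes the points \(p_j\). The use of an extra variable to keep the lattice constant follows Lafforgue's proof of Mn\"ev's theorem \cite{Laf}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Let \(Z\) be defined by \(F_3,\dots,F_k\in\ZZ[t_1,\dots,t_n]\), with \(k\geq3\), and put \(F_1=F_2=0\). Fix \(t\in\CC^n\), and take \(\tau,\rho\) algebraically independent over \(\QQ(t)\). Put
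\[
\rho_j=\rho\zeta^j,\qquad h_j=\tau^D+\rho_j\tau^2+\tau F_j(t),\qquad1\leq j\leq k,
\]
where \(D\geq3\) exceeds \(1+\deg F_j\) for all \(j\). We work in an affine chart with coordinates \((u,v)\). Let \(O\) be the common point of the lines \(u=\mathrm{const}\), and \(O'\) that of the lines \(v=\mathrm{const}\). We start with the line at infinity \(OO'\) and add lines in three stages.

\smallskip\noindent\emph{Stage 1: blocks and links.}
The ratio of a triple of distinct lines \(u=u_0,u_1,u_2\) is \((u_2-u_0)/(u_1-u_0)\). Given distinct numbers \(\sigma_1,\dots,\sigma_q\notin\{0,1\}\), a \emph{block} of type \((\sigma_1,\dots,\sigma_q)\) consists of the lines \(u=a+b\sigma\) for \(\sigma=0,1,\sigma_1,\dots,\sigma_q\). Here \(a,b\) are new general parameters, and we name the lines of the block by the numbers \(\sigma\).

Let \((u_i)\) and \((u_i')\) be triples with the same ratio in two different blocks. A \emph{link} between them consists of three lines \(v=v_0,v_1,v_2\) with this ratio, the line through the three points \((u_i,v_i)\), and the line through the three points \((u_i',v_i)\). Here \(v_0,v_1\) are new general parameters. In any realization, the incidences of a link force the two ratios to be equal.

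Call a number \emph{available} if it is the ratio of a triple in some block. Begin with blocks of types \((\tau)\), \((t_1+\tau),\dots,(t_n+\tau)\) and \((\rho_1,\dots,\rho_k)\). If \(\sigma\) and \(\sigma'\) are available, then \(\sigma\sigma'\) and \(\sigma-\sigma'\) can be made available, provided that the result is not \(0\) or \(1\):
\begin{itemize}
\item For the product, add a block of type \((\sigma,\sigma\sigma')\). Link its triples \((0,1,\sigma)\) and \((0,\sigma,\sigma\sigma')\) to earlier triples of ratios \(\sigma\) and \(\sigma'\).
\item For the difference, add a block of type \((\sigma,\sigma')\) and link its triples \((0,1,\sigma)\) and \((0,1,\sigma')\) to earlier ones. The triple \((\sigma,0,\sigma')\) has ratio \((\sigma-\sigma')/\sigma\), which we then multiply by \(\sigma\).
\end{itemize}

Write \(h_j-\tau^D\) as a signed sum, with repetitions, of monomials \(\mu\) in \(\tau\), the \(t_i+\tau\) and \(\rho_j\), each of degree between \(1\) and \(D-1\) in \(\tau\). Starting from \(\tau^D\), subtract or add them one at a time, using the identity \(\sigma+\mu=\tau^{D+1}-((\tau^{D+1}-\sigma)-\mu)\). Each of these products and differences is a non-constant polynomial in \(\tau\), hence differs from \(0\) and \(1\). So one sequence of operations, independent of \(t\), makes all \(h_j\) available. Add a last block, of type \((h_1,\dots,h_k)\), and link each of its triples \((0,1,h_j)\) to the triple just constructed.

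Finally, add a general line, and the lines \(v=w_j\) through its intersections with the lines \(h_j\) of the last block. Let \(a_0,b_0\) be the parameters of the block \((\rho_1,\dots,\rho_k)\), and put \(p_j=(a_0+b_0\rho_j,w_j)\).

\smallskip\noindent\emph{Stage 2: two pencils.}
Choose a general point \(P\) on \(OO'\) and add the lines \(Pp_j\). Then choose a general point \(Q\) on the line \(u=a_0\) and add \(QP\) and the lines \(Qp_j\). There are coordinates \((x:y:z)\) in which \(OP,OQ,PQ\) are \(x=0\), \(y=0\), \(z=0\), and \(Op_j\) is \(y=\zeta^jx\).

\smallskip\noindent\emph{Stage 3: the cyclic orbits.}
Add the \(2sk\) lines of the last product in \eqref{eq:C}, with general \(c_i\). The resulting arrangement \(\cA\) contains an arrangement \(\cC\) as in \eqref{eq:C}, and the number \(N=|\cA\setminus\cC|\) does not depend on \(s\).

\smallskip\noindent\emph{The lattice does not depend on \(t\).}
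We check that only the prescribed concurrences occur. The two slanted lines of a link meet over the fixed point of the affine map \(u_i\mapsto u_i'\). Since different blocks have independent parameters, this fixed point is finite and lies on no line of a block. The lines of each link, and likewise the last \(k+1\) lines of Stage 1, can be moved together by \(v\mapsto\beta v+\beta'\). This preserves all lines \(u=\mathrm{const}\), and for general \(\beta,\beta'\) it creates no concurrence with the lines of earlier links, except at \(O'\).

In Stage 2, each new line turns about a fixed point as \(P\) or \(Q\) varies, so it avoids all other earlier intersection points. The lines of each new pencil meet one another only at its centre. In Stage 3, as \(c_i\) varies, the new lines move in their pencils and their affine intersections slide along the lines \(Op_j\). So again no further concurrence occurs. Call the common lattice \(L\).

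\smallskip\noindent\emph{The realization space.}
Take any realization of \(L\), with \(O,O'\) in the above position. The ratios in the initial blocks define \(\tau\neq0\), \(t\) and the \(\rho_j\), and we put \(\pi(\cA)=t\). The links force the last block to have type \((h_1,\dots,h_k)\), with \(h_j\) given by the same formula. Assume \(s\geq1\). The incidences of Stage 3 show that the ratios \(\rho_{j+1}/\rho_j\) all act, by multiplication, as the same \(k\)-cycle on a set of \(k\) non-zero numbers. Hence \(\rho_j=\rho\zeta^j\) for some \(\rho\) and some primitive \(k\)-th root of unity \(\zeta\).

Thus every realization arises from the construction, and its parameters are regular functions of the realization. The prescribed concurrences hold identically in the parameters, so having lattice \(L\) is an open condition on them. Consequently the realizations with fixed \(O,O'\) form an open subset of a disjoint union of affine spaces, one for each \(\zeta\), with \(t_1,\dots,t_n\) among the coordinates. Since \(\pi\) is invariant under projective transformations, \(R(L)\) and \(\pi\) are smooth. We have seen that \(\pi\) is surjective.

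\smallskip\noindent\emph{The minimal degree.}
The points \(p_j\) are collinear if and only if \(h_j\) is an affine function of \(\rho_j\). As \(F_1=F_2=0\) and \(\tau\neq0\), this means that \(t\in Z\). If \(\cC\subset\cB\subset\cA\), then \(\mdr(\cB)\leq|\cB|-m_P\leq2k+sk+1+N\). On the other hand, each line of \(\cB\setminus\cC\) meets the lines of Stage 3 in \(2sk\) distinct points. For \(sk>2k+N+2\), repeated use of Lemma~\ref{lem:delete} gives \(\mdr(\cA)=\mdr(\cC)+N\). Proposition~\ref{prop:C} now yields the claim, with \(e=k-3+N\).
\end{proof}

\section{Where the threshold comes from}\label{sec:why}

The value \(d/2\) enters Conjecture~\ref{conj} through the stability of \(E_\cA\). The proof above makes no use of stability, and Step 2 would work for any fixed ratio \(\mdr/d<1\). The threshold appears in the inequality \eqref{eq:key}. When \(e\) is small compared with the number \(k\) of oblique lines, the curve \(F=0\) has degree at most about \(k/2\). Apart from boundedly many exceptions, a movable component can then meet \(W\) only along lines which split off from this curve and move freely with the component.

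In the arrangements \eqref{eq:C}, by contrast, \(e=k-3\) and the curve has degree \(k-1\). The \(k\) movable points \(p_j\) now impose conditions on it jointly. The extra orbits \(c_i\) add the same amount to \(2\mdr\) and to \(d\), so they bring the ratio \(\mdr/d\) as close to \(1/2\) as one wishes.

The families in \cite[Theorem~1.1]{AAS} have \(\kappa\geq1\) at a member with \(\mdr<d/2\). We do not know the largest value of \(\kappa\) in this range. Since \(\kappa\) is a local invariant, our results also do not compare different connected components of a realization space.

\end{document}
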